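\documentclass[prd,twocolumn,amsmath,amssymb]{revtex4}

\def\om{\omega}
\def\ve{\varepsilon}
\def\vs{\varsigma}
\def\Si{\Sigma}
\def\half{\tfrac12}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\rf}[1]{(\ref{#1})}

\begin{document}

\title{Gravitational-wave signals for Lorentz violation beyond first order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Plane waves and detector strains are derived to all orders in the coefficients for Lorentz violation, for any small gauge-invariant modification of linearized gravity. It is shown that either an effect on propagation appears by fourth order or both modes travel exactly at the speed of light. The leading effect is given explicitly, with an error bound. The alternatives are classified completely at mass dimension five, where the first-order waveform involves only 16 of the 60 coefficients. Another 40 enter at second order. Taken singly, they are estimated from published birefringence limits to lie below about $10^{-5}$ m.
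\end{abstract}

\maketitle

\section{Introduction}

A gravitational wave from a distant merger accumulates some $10^{20}$ radians of phase on its way to Earth, which makes it a sensitive probe of Lorentz invariance. Such tests are usually interpreted within the Standard-Model Extension (SME) \cite{sme}, whose operators are ordered by mass dimension $d$. Kosteleck\'y and Mewes constructed its gauge-invariant linearized-gravity sector \cite{km16}. Mewes then found the plane waves and the resulting detector strain \cite{mewes}. That strain formula underlies current searches \cite{haegel,gwtc4}.

The formula uses wave speeds that are first order in the coefficients for Lorentz violation, and most coefficients drop out of it. At $d=5$ there are 60 coefficients, of which 16 combinations appear. On the 44-dimensional subspace where these combinations vanish, the formula returns the waveform of general relativity. The only limits we know of on this subspace come from orbital dynamics, which probes 15 combinations \cite{bh}. Pulsars give 4 to 30 m for single components and $10^6$ m or more in a simultaneous fit \cite{sb}. Lunar ranging improves the simultaneous fit by up to three orders of magnitude \cite{llr}.

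Several works go beyond the original formula in particular respects. An exact covariant dispersion polynomial is given in Ref.\ \cite{km18}. The Chern-Simons term is known to leave the wave speed unchanged \cite{jp}. Nontensorial polarizations have been found for one class of CPT-even operators \cite{hou}. Wave generation has been studied for $d=4$ and isotropic $d=5$ terms \cite{gen}, and propagation with curvature-squared terms has been treated at first order \cite{lrrs}. The idea of using astrophysical birefringence at second order was applied to photons by Exirifard \cite{exirifard}.

Here we remove the restriction to first order and establish three results. First, we obtain the two propagating modes and the strain exactly, for any mixture of dimensions and with all six polarization components. Second, we prove that the leading effect on propagation is one of four explicit $2\times2$ matrices, and that both modes are exactly luminal if all four vanish. Third, we determine which case occurs for every $d=5$ operator. Reference \cite{mewes} covers the first of these five cases.

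We set $c=1$ and use signature $(-,+,+,+)$. A dot between four-vectors is the Minkowski product without complex conjugation, and $\|\cdot\|$ is the Euclidean operator norm. Section \ref{sec_gw} derives the waves, Sec.\ \ref{sec_bin} applies them to mergers, and Sec.\ \ref{sec_disc} discusses the scope of the results. One spinor calculation is deferred to the Appendix.

\section{GRAVITATIONAL WAVES}
\label{sec_gw}

We begin by putting the field equations in a block form in which the Minkowski metric reappears. The exact solution follows from this form, and the bound on the order follows from the signature of the metric.

\subsection{Basic theory}

In momentum space the field equations are \cite{km16,mewes}
\beq
G^{\mu\nu}+\delta M^{\mu\nu\rho\sigma}(p)\,h_{\rho\sigma}=0\ ,
\label{eom}
\eeq
where $G^{\mu\nu}$ is the linearized Einstein tensor. We use three properties of $\delta M$. It is polynomial in $p$, it is hermitian for real $p$, and it annihilates pure-gauge fields.

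Fix a frequency $\om>0$ and a direction $\hat e_r$, and write
\beq
p^\mu=\om\big(1;\sqrt{1+2x}\;\hat e_r\big)\ ,\qquad p^2=2x\om^2\ .
\eeq
The phase velocity is $v=(1+2x)^{-1/2}$. Since $\om\neq0$, the temporal gauge $h_{0\mu}=0$ can be reached and fixes the gauge completely. The left side of Eq.\ \rf{eom} is transverse to $p$, so its six spatial components imply the other four.

Let $\hat e_\pm=(\hat e_\theta\pm i\hat e_\phi)/\sqrt2$. In this basis the Einstein tensor is \cite{mewes}
\begin{align}
G^{\pm\pm}&=\half p^2h^{\pm\pm}\ ,& G^{r\pm}&=-\half\om^2h^{r\pm}\ ,\notag\\
G^{rr}&=\om^2h^{+-}\ ,& G^{+-}&=\half\om^2h^{rr}-\half p^2h^{+-}\ .
\label{einstein}
\end{align}
We collect the tensor components in a column $\chi=(h^{++},h^{--})^T$ and the other four in a four-vector $u$:
\begin{align}
h&=h^{++}\hat e_+\hat e_++h^{--}\hat e_-\hat e_-+E(u)\ ,\notag\\
E(u)&=\hat e_r\vec u_\perp+\vec u_\perp\hat e_r+(u^r-u^0)\,\hat e_r\hat e_r\notag\\
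&\quad-\half(u^r+u^0)(1-\hat e_r\hat e_r)\ .
\label{Edef}
\end{align}
Juxtaposed vectors denote tensor products. On the light cone, $\om u_\nu=p^\mu\bar h_{\mu\nu}$ with $\bar h$ the trace-reversed field, so $u$ measures the failure of the Lorenz condition. Substitution in Eq.\ \rf{einstein} gives
\beq
\om^{-2}h^*_{\mu\nu}G^{\mu\nu}=x\,\chi^\dagger\chi-u^\dagger(\eta+x\Pi)u\ ,
\eeq
where $\Pi$ is the orthogonal projector defined by $u^\dagger\Pi u=\half|u^0+u^r|^2$.

In the variables $(\chi,u)$, the hermitian form $\delta M/\om^2$ has a matrix
\beq
W(x)=\begin{pmatrix}A&B^\dagger\\ B&C\end{pmatrix} .
\eeq
For complex $x$, each block is continued analytically from the real axis. Equation \rf{eom} is then equivalent to
\beq
(x+A)\chi+B^\dagger u=0\ ,\qquad (\eta+x\Pi-C)u=B\chi\ .
\label{blocks}
\eeq

\subsection{Eigenmodes}
\label{sec_modes}

We assume only that the modification is small:
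\beq
\|W(x)\|\le\ve\le10^{-2}\quad\text{for complex }|x|\le\tfrac14\ .
\label{small}
\eeq
At fixed $d$, $\ve$ is a numerical multiple of $\om^{d-4}$ times the largest coefficient. We will find all waves with $|x|\le\tfrac18$. Higher-derivative operators can also have roots far from the light cone, and we do not consider those.

The matrix $\eta+x\Pi-C$ has an inverse of norm at most $1/0.74$. Eliminating $u$ gives
\begin{gather}
\big(x+\Si(x)\big)\chi=0\ ,\notag\\
\Si(x)=A+B^\dagger(\eta+x\Pi-C)^{-1}B=\sum_{j\ge0}S_jx^j\ .
\label{schur}
\end{gather}
The $S_j$ are hermitian. Since $\|\Si\|\le1.02\ve$, Cauchy's estimate gives $\|S_j\|\le1.02\ve\,4^j$, and hence
\beq
\sum_{j\ge1}j\,\|S_j\|\,8^{1-j}\le17\ve\ .
\label{lip}
\eeq

Equation \rf{schur} is nonlinear in $x$. We linearize it with a factorization that is standard for matrix pencils \cite{markus}. The map $X\mapsto-\sum_jS_jX^j$ sends the ball $\|X\|\le\tfrac18$ of $2\times2$ matrices into $\|X\|\le2.04\ve$, and it is a contraction by Eq.\ \rf{lip}. Iteration therefore converges to the unique solution in this ball of
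\beq
X+\sum_{j\ge0}S_jX^j=0\ .
\label{X}
\eeq
Subtracting Eq.\ \rf{X} from $x+\Si(x)$ yields
\begin{gather}
x+\Si(x)=\big(1+Y(x)\big)(x-X)\ ,\notag\\
Y(x)=\sum_{j\ge1}\sum_{i=0}^{j-1}S_j\,x^iX^{j-1-i}\ .
\label{factor}
\end{gather}
For $|x|\le\tfrac18$ we have $\|Y\|\le17\ve<1$. The waves we seek are therefore precisely the eigenvectors of $X$, with $x$ the eigenvalue.

Next define
\beq
K=1+\sum_{j\ge1}\sum_{i=0}^{j-1}(X^\dagger)^iS_jX^{j-1-i}\ .
\eeq
This matrix is hermitian and obeys $\|K-1\|\le17\ve$, so it is positive. The sums in $KX-X^\dagger K$ telescope, and Eq.\ \rf{X} reduces the result to $S_0^\dagger-S_0=0$. Thus $K^{1/2}XK^{-1/2}$ is hermitian. It follows that there are exactly two independent modes and that both have real speeds, even in directions where the speeds coincide.

The general superposition of these modes at distance $L$ along $\hat e_r$ is
\begin{gather}
\chi(L)=e^{i\om L}\,e^{-i\om L\Delta}\chi(0)\ ,\qquad u(L)=V\chi(L)\ ,\notag\\
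\Delta=1-\sqrt{1+2X}\ ,\qquad V=\sum_{j\ge0}V_jX^j\ ,
\label{exact}
\end{gather}
where the $V_j$ are the Taylor coefficients of $(\eta+x\Pi-C)^{-1}B$. This solution is exact. The eigenvalues of $\Delta$ are $1-1/v$ for the two modes, and for all $L$
\beq
\|e^{-i\om L\Delta}\|\le\|K^{1/2}\|\,\|K^{-1/2}\|<1.19\ .
\label{stable}
\eeq

Two estimates will be needed. At $x=0$, Eq.\ \rf{factor} reads $S_0=-(1+Y(0))X$. This gives $\|X\|\le\|S_0\|/0.83$ and $\|X+S_0\|\le17\ve\|X\|$. The binomial series gives $\|\Delta+X\|\le\|X\|^2$. Together these imply
\beq
\|\Delta-S_0\|\le23\,\ve\,\|S_0\|\ .
\label{relative}
\eeq
The error is relative to $S_0$, so this remains useful when $S_0$ is much smaller than $\ve$. Similarly, $\|V_j\|\le4^j\ve/0.74$ gives
\beq
\|V-U\|\le14\ve^2\ ,\qquad U\equiv\eta B(0)\ .
\label{U}
\eeq
The $4\times2$ matrix $U$ thus fixes the nontensorial polarizations at first order.

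\subsection{Dispersion and birefringence}
\label{sec_order}

From here on, $A$, $B$, and $C$ are evaluated at $x=0$. With $J=\eta C$, expanding the inverse in Eq.\ \rf{schur} gives $S_0=\sum_{N\ge1}\Si_N$, where
\beq
\Si_1=A\ ,\qquad \Si_N=U^\dagger\eta J^{N-2}U\quad(N\ge2)\ .
\label{SigmaN}
\eeq
The hermitian matrix $\Si_N$ is of order $N$ in the coefficients for Lorentz violation, and $\|\Si_N\|\le\ve^N$.

Suppose $\Si_N$ is the first nonzero term. Equation \rf{relative} then gives $\|\Delta-\Si_N\|\le25\ve^{N+1}$. The difference between the corresponding propagators is
\beq
-i\om\int_0^Ldl\;e^{-i\om(L-l)\Delta}(\Delta-\Si_N)\,e^{-i\om l\Si_N}\ ,
\eeq
so Eq.\ \rf{stable} implies
\beq
\big\|e^{-i\om L\Delta}-e^{-i\om L\Si_N}\big\|\le30\,\om L\,\ve^{N+1}\ .
\label{error}
\eeq
When the leading phase $\om L\ve^N$ is of order one, the error is still of order $\ve$.

We now show that $N\le4$. The argument rests on one property of the Minkowski metric. Let $\zeta\neq0$ and $y$ be complex four-vectors with $\zeta^\dagger\eta\zeta=0$ and $\zeta^\dagger\eta y=0$. Then
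\beq
y^\dagger\eta y\ge0\ ,\quad\text{with equality only if }y\propto\zeta\ .
\label{lemma}
\eeq
To see this, note that $\zeta^0\neq0$. The vector $y-(y^0/\zeta^0)\zeta$ is purely spatial and has the same Minkowski norm as $y$.

{\em First order.} If $A\neq0$, the leading effect is $\Si_1$. This reproduces the result of Ref.\ \cite{mewes}.

{\em Second order.} If $A=0$, the next term is $\Si_2=U^\dagger\eta U$. The shift in speed is then the Minkowski norm of the induced vector $u=U\chi$. Since $\eta$ has one negative eigenvalue, at most one mode is subluminal at this order.

{\em Third order.} If $\Si_2=0$ as well, the two columns of $U$ are null and orthogonal. By Eq.\ \rf{lemma} they are parallel, so $U=\zeta g$ for a null vector $\zeta\neq0$ and a two-component row $g$. Then
\beq
\Si_3=(\zeta^\dagger\eta J\zeta)\,g^\dagger g\ ,\qquad
\Si_4=\big((J\zeta)^\dagger\eta J\zeta\big)\,g^\dagger g\ .
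\label{34}
\eeq
A polarization with $g\chi=0$ solves Eq.\ \rf{blocks} with $x=0$ and $u=0$. One mode is therefore exactly a wave of general relativity, and any effect at third or higher order is birefringent.

{\em Fourth order.} If $\Si_3=0$ and $g\neq0$, then $J\zeta$ is orthogonal to $\zeta$. Equation \rf{lemma} shows that $\Si_4\ge0$, so a mode first affected at this order is superluminal.

{\em No effect.} If $\Si_4=0$ too, then either $g=0$ or $J\zeta\propto\zeta$. In both cases every $\Si_N$ vanishes. Hence $S_0=0$, and $\Delta=0$ by Eq.\ \rf{relative}.

We have proved the following for any $\delta M$ obeying Eq.\ \rf{small}, at each frequency and direction. {\em Either one of $\Si_1,\ldots,\Si_4$ is nonzero, and the first such matrix governs propagation to the accuracy \rf{error}, or both modes travel exactly at the speed of light.}

All five cases occur. The next subsection supplies four of them. For third order, take a lagrangian term proportional to $2RR_{0101}+(R_{00})^2$, built from linearized curvatures. On the light cone, $R_{\mu\nu}=-\half\om^2(\ell_\mu u_\nu+\ell_\nu u_\mu)$ with $\ell=(1;\hat e_r)$. It follows that $A=0$, $\zeta=\ell$, and $g\chi\propto R_{0101}$, so $\Si_2=0$. The field $E(\ell)$ has $R=0$ and $R_{00}=-\om^2$, so $\Si_3\neq0$.

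\subsection{Dimension five}
\label{sec_five}

The gauge-invariant $d=5$ operators form a 60-dimensional space \cite{km16,bh}. For symmetric $h'$ and $h$ they give the bilinear form
\beq
\Omega(h',h)\equiv\frac{h'\,\delta M\,h}{\om^2}
=\frac{i\om}{2}\,q^{\mu\rho\alpha\nu\beta\sigma\gamma}\ell_\alpha\ell_\beta\ell_\gamma\,h'_{\mu\nu}h_{\rho\sigma}
\eeq
at $x=0$. We write $q^{\mu\rho\alpha\nu\beta\sigma\gamma}=\epsilon^{\kappa\mu\rho\alpha}Q_\kappa{}^{\nu\beta\sigma\gamma}$ with $\epsilon^{0123}=1$, and take
\begin{align}
Q_{\kappa\nu\beta\sigma\gamma}&=w_{\kappa\nu\beta\sigma\gamma}
+c_\kappa(\eta_{\nu\sigma}\eta_{\beta\gamma}-\eta_{\nu\gamma}\eta_{\beta\sigma})\notag\\
&\quad+\eta_{\nu\sigma}a_{\kappa\beta\gamma}-\eta_{\nu\gamma}a_{\kappa\beta\sigma}\notag\\
&\quad-\eta_{\beta\sigma}a_{\kappa\nu\gamma}+\eta_{\beta\gamma}a_{\kappa\nu\sigma}\ .
\label{Q}
\end{align}
All three tensors are real. The tensor $a$ is symmetric and traceless, with 16 components. The tensor $w$ has the symmetries and trace conditions of a Weyl tensor in its last four indices, with 40 components. The vector $c$ gives the Chern-Simons term \cite{jp}. Any such $Q$ yields a hermitian, gauge-invariant $\delta M$. We check below that every $d=5$ operator arises in this way.

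Define $[y|e'e]=Q_{\kappa\nu\beta\sigma\gamma}\,y^\kappa e'^\nu\ell^\beta e^\sigma\ell^\gamma$. For spatial vectors $e_1,\ldots,e_4$,
\begin{gather}
\Omega(e_1e_2,e_3e_4)=\tfrac{i\om}{2}\,[y|e_2e_4]\ ,\notag\\
y=\big((e_1\times e_3)\cdot\hat e_r\,;\ e_1\times e_3\big)\ .
\label{rule}
\end{gather}
This rule is applied term by term to symmetric tensors. The pair $(e_1,e_3)=(\hat e_-,\hat e_+)$ gives $y=i\ell$, and $(\hat e_r,\hat e_+)$ gives $y=-i\hat e_+$. Let $n=\half(1;-\hat e_r)$. Since $\hat e_r=\half\ell-n$, we may replace $\hat e_r$ by $-n$ in the last two slots of the bracket.

The $c$ part of $[y|e'e]$ is $-(c\cdot y)(\ell\cdot e')(\ell\cdot e)$. The $w$ part of $[y|\hat e_-\hat e_+]$ is a trace and vanishes. Therefore $[y|\hat e_-\hat e_+]=a(y,\ell,\ell)$, and the antisymmetry of $\Omega$ gives
\beq
\Si_1=-\half\om\,a(\ell,\ell,\ell)\,\sigma^3\ ,
\eeq
with $\sigma^3$ a Pauli matrix. A symmetric traceless tensor is determined by its values on the light cone. Thus $a$ is equivalent to the 16 coefficients $k^{(5)}_{(V)jm}$ of Ref.\ \cite{mewes}.

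Now set $a=0$, and call the first column of $U$ $\om t$. By definition, $\om\,t\cdot y=\Omega(E(y),\hat e_+\hat e_+)$ for every $y$. Equation \rf{Edef} gives
\begin{gather}
E(\ell)=-\hat e_+\hat e_--\hat e_-\hat e_+\ ,\qquad E(n)=-\hat e_r\hat e_r\ ,\notag\\
E(\hat e_\pm)=\hat e_r\hat e_\pm+\hat e_\pm\hat e_r\ ,
\end{gather}
and Eq.\ \rf{rule} then yields
\begin{align}
2t\cdot\ell&=[\ell|\hat e_+\hat e_+]\ ,&2t\cdot\hat e_+&=[\hat e_+|\hat e_+\hat e_+]\ ,\notag\\
2t\cdot\hat e_-&=[\ell|n\,\hat e_+]\ ,&2t\cdot n&=[\hat e_+|n\,\hat e_+]\ .
\label{tcomp}
\end{align}
Only $w$ contributes here. Because $\Omega$ is $i$ times a real form, the second column of $U$ is $-\om t^*$. Hence
\beq
\Si_2=\om^2\begin{pmatrix}t^*\cdot t&-t^*\cdot t^*\\ -t\cdot t&t^*\cdot t\end{pmatrix} ,
\label{Sigma2}
\eeq
and the two speeds are
\beq
v_\pm=1+\om^2\big(t^*\cdot t\pm|t\cdot t|\big)+O(\ve^3)\ .
\label{speeds}
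\eeq

The direction dependence of $t$ is simplest in two-spinor notation \cite{pr}. We write null vectors as $\alpha\bar\gamma$, with $(\alpha\bar\gamma)\cdot(\alpha'\bar\gamma')=-\langle\alpha\alpha'\rangle\langle\gamma\gamma'\rangle^*$. Choose a dyad with $\langle o\iota\rangle=1$ and
\beq
\ell=o\bar o\ ,\quad n=\iota\bar\iota\ ,\quad\hat e_+=o\bar\iota\ ,\quad\hat e_-=\iota\bar o\ .
\eeq
The tensor $w$ is equivalent to an arbitrary complex form $\psi(y;\alpha_1,\ldots,\alpha_4)$ that is linear in $y$ and totally symmetric in the spinors. The $w$ parts of the brackets are the usual Newman-Penrose components,
\begin{gather}
[y|\hat e_+\hat e_+]=\psi(y;oooo)\ ,\qquad[y|n\,\hat e_+]=\psi(y;ooo\iota)\ ,\notag\\
[y|nn]=\psi(y;oo\iota\iota)+\psi(y^*;oo\iota\iota)^*\ .
\label{NP}
\end{gather}
The four relations \rf{tcomp} now combine into one,
\beq
t(o)\cdot(\alpha\bar\gamma)=\half\psi(o\bar\gamma;ooo\alpha)\ .
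\label{tpsi}
\eeq
Each component of $t$ is thus a holomorphic quartic polynomial in $o$.

Equation \rf{tpsi} can be inverted. Let $t(\cdot\cdot\cdot\,\cdot)$ denote the symmetric multilinear form of the quartic. Differentiating Eq.\ \rf{tpsi} with respect to the argument of $t$, at fixed $\alpha$ and $\bar\gamma$, gives
\beq
\psi(\alpha\bar\gamma;\xi\xi\xi\xi)=8\,t(\xi\xi\xi\alpha)\cdot(\xi\bar\gamma)-6\,t(\xi)\cdot(\alpha\bar\gamma)\ .
\label{inverse}
\eeq
The map from $w$ to $t$ is therefore a bijection between two spaces of 40 real dimensions. Quartics in $o$ are the $j=2$ harmonics of spin weight two, so
\beq
t^\mu=\sum_{m=-2}^{2}t^\mu_m\;{}_2Y_{2m}(\hat e_r)\ .
\label{tm}
\eeq
The 20 complex lengths $t^\mu_m$ are the spherical coefficients for the second-order signal.

We can now confirm that Eq.\ \rf{Q} is complete. If $\delta M=0$, then $\Si_1=0$ gives $a=0$, and $U=0$ gives $w=0$. With only $c$ left, $\Omega(E(\hat e_-),E(\hat e_+))=\half\om\,c\cdot\ell$, so $c=0$. The map from the 60 parameters to the 60-dimensional space of operators is injective, and hence onto.

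Suppose next that $t\not\equiv0$ but $\Si_2$ vanishes in every direction. By Eq.\ \rf{lemma}, $t$ and $t^*$ are then parallel and null at each $o$. The ratios $t^j(o)/t^0(o)$ are holomorphic and real on an open set, so they are constant. Hence
\beq
t(o)=f(o)\,\zeta\ ,
\label{cone}
\eeq
where $\zeta$ is a fixed real future null vector and $f$ is a nonzero quartic. Conversely, any $t$ of this form has $\Si_2=0$. It also has $\Si_3=0$, because $C$ is antisymmetric and $\zeta$ is real.

Only $\Si_4$ remains. Write $\zeta=\iota\bar\iota$, with $\iota$ now held fixed, and take any $o$ with $\langle o\iota\rangle=1$. The Appendix shows that $\Si_4$ vanishes in every direction if and only if
\beq
f(\iota)=0\ ,\quad c\cdot\zeta=0\ ,\quad c\cdot(\iota\bar o)=-4f(o\iota\iota\iota)\ .
\label{silent}
\eeq
The resulting classification is given in Table \ref{tab}. In counting dimensions, the direction of $\zeta$ contributes 2, $f$ contributes 10, and $c$ contributes 4. Equation \rf{silent} imposes five real conditions.

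\begin{table}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{lccc}
Coefficients&Dim.&Order&Phase\\
\hline\hline
$a\neq0$&60&1&$\om^2$\\
$a=0$, $t\neq0$, Eq.\ \rf{cone} fails&44&2&$\om^3$\\
$a=0$, Eq.\ \rf{cone} holds, \rf{silent} fails&16&4&$\om^5$\\
$a=0$, Eqs.\ \rf{cone} and \rf{silent} hold&11&none&0\\
$a=0$, $t=0$&4&none&0
\end{tabular}
\caption{\label{tab}Classification of the gauge-invariant $d=5$ operators. The columns give the real dimension of each set, the order of the leading propagation effect in a generic direction, and the frequency dependence of the accumulated phase.}
\end{table}

\section{BINARY COALESCENCE}
\label{sec_bin}

This section converts the plane waves into a detector strain and estimates what existing observations imply for the coefficients $t^\mu_m$.

\subsection{Signatures of Lorentz violation}

We assume conventional matter and light, and a detector with short arms along unit vectors $\hat l_1$ and $\hat l_2$. Free masses stay at fixed coordinates in the temporal gauge. The strain is therefore $D^{jk}h_{jk}$, with $D=\half(\hat l_1\hat l_1-\hat l_2\hat l_2)$. Using Eq.\ \rf{Edef} and the tracelessness of $D$, it takes the form $F\chi+F'u$, where
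\begin{align}
F&=\big(\hat e_+\cdot D\cdot\hat e_+\,,\ \hat e_-\cdot D\cdot\hat e_-\big)\ ,\notag\\
F'u&=2D^{r\theta}u^\theta+2D^{r\phi}u^\phi+\half D^{rr}(3u^r-u^0)\ .
\end{align}

Let $\chi_0=e^{i\om L}\chi(0)$ be the emitted tensor waveform carried to the detector at unit speed. It may contain any multipoles. Decompose $\Delta=-\vs^0+\vec\vs\cdot\vec\sigma$ in Pauli matrices. Because $\Delta$ is diagonalizable with real eigenvalues, $\vs^0$ and $|\vec\vs\,|\equiv(\vec\vs\cdot\vec\vs\,)^{1/2}$ are real, and $|\vec\vs\,|=0$ only if $\vec\vs=0$. Equation \rf{exact} gives
\begin{gather}
h_{(\rm D)}=e^{i\delta}\big({\cal F}^0\cos\beta-i\,\vec{\cal F}\cdot\hat\vs\,\sin\beta\big)\ ,\notag\\
{\cal F}^0=(F+F'V)\chi_0\ ,\qquad\vec{\cal F}=(F+F'V)\,\vec\sigma\,\chi_0\ ,\notag\\
\delta=\om L\vs^0\ ,\qquad\beta=\om L|\vec\vs\,|\ ,\qquad\hat\vs=\vec\vs/|\vec\vs\,|\ .
\label{strain}
\end{gather}
This strain is exact for plane waves in flat spacetime. The axis $\hat\vs$ is complex in general, since the exact tensor polarizations need not be orthogonal. The formula of Ref.\ \cite{mewes} is recovered by setting $V=0$ and $\Delta=\Si_1$. When $\Si_1=0$, the leading signal comes instead from the first nonzero $\Si_N$.

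The flat-space theory does not by itself determine propagation in an expanding universe. We adopt the prescription of Ref.\ \cite{mewes}, in which the flat-space evolution holds locally at the redshifted frequency. The propagator is then the ordered exponential
\beq
{\cal P}\exp\Big[-i\om\int_0^z\frac{dz'}{H(z')}\,\Delta\big((1+z')\om\big)\Big]\ ,
\eeq
with smaller redshifts on the left. For a single dimension $d$, $\Si_N$ scales as $\om^{N(d-4)}$, and the ordering can be dropped at leading order. The signal then has the form of a first-order signal of effective dimension
\beq
d_{\rm eff}=4+N(d-4)\ .
\eeq
The distance $L$ is replaced by $\int_0^zdz'\,(1+z')^{d_{\rm eff}-4}/H(z')$. Existing templates can thus be reused.

\subsection{Special cases}

We now keep only $d=5$ operators and set $a=0$. Equation \rf{Sigma2} shows that these CPT-odd operators mimic CPT-even operators with $d=6$. Matching to the spherical expansion of Ref.\ \cite{mewes} gives the effective coefficients
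\begin{gather}
\sum_{jm}(-1)^j\,{}_0Y_{jm}\,k^{(6)}_{(I)jm}=-t^*\cdot t\ ,\notag\\
\sum_m{}_4Y_{4m}\,\big(k^{(6)}_{(E)4m}-ik^{(6)}_{(B)4m}\big)=-t\cdot t\ .
\label{match}
\end{gather}
At 100 Hz and 1 Gpc, $\om L\simeq6\times10^{19}$. The phase $\om^3L|t|^2$ reaches unity for $|t|\simeq6\times10^{-5}$ m, where $\om|t|\simeq10^{-10}$. Even with $\ve=10^{-9}$, the error bound \rf{error} is below $10^{-5}$.

{\em Spatial coefficients.} Averaging the first line of Eq.\ \rf{match} over the sky gives the sum rule
\beq
-\sqrt{4\pi}\,k^{(6)}_{(I)00}=\sum_m\big(|\vec t_m|^2-|t^0_m|^2\big)\ .
\eeq
When $t^0_m=0$, the right side is positive definite in the other 30 real coefficients. A limit on the sky-averaged dispersion therefore bounds all 30 at once.

{\em Fixed axis.} Let $t^\mu_m=b^\mu f_m$, where $b$ is any real vector with $b\cdot b=\pm1$. This includes each of the 40 real coefficients taken singly. One linear polarization is luminal, and the other has $v-1=\pm2\om^2|f|^2$, where $f=\sum_mf_m\,{}_2Y_{2m}$. The Cauchy-Schwarz inequality and Eq.\ \rf{match} give
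\begin{align}
\Big(\sum_m|f_m|^2\Big)^2&\le4\pi\int d^2\hat e_r\,|f|^4\notag\\
&=4\pi\sum_m\big(|k^{(6)}_{(E)4m}|^2+|k^{(6)}_{(B)4m}|^2\big)\ .
\label{cs}
\end{align}

Wang, Shao, and Liu used the absence of mode splitting in 50 events to fit all 18 real components of $k^{(6)}_{(E)4m}$ and $k^{(6)}_{(B)4m}$ simultaneously. Each of their 68\% intervals lies within $\pm2.4\times10^{-12}$ m$^2$ (Table 2 of Ref.\ \cite{wsl}). Their test involves only the difference of the two speeds, so it applies here. Components with $m\neq0$ enter the last sum in Eq.\ \rf{cs} twice, for a total of 34 squares. We obtain
\beq
\Big(\sum_m|f_m|^2\Big)^{1/2}\lesssim7\times10^{-6}\ {\rm m}\ .
\label{bound}
\eeq

This is an estimate translated from published marginal intervals, and it is not a new fit. Like the original analysis, it assumes that one dimension dominates and that both modes are present in the observed signals. The $t^\mu_m$ and the components of $q$ are related by numerical factors through Eqs.\ \rf{Q} and \rf{inverse}. The scale \rf{bound} is therefore roughly five orders of magnitude below the single-component pulsar limits \cite{sb}.

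{\em Null axis.} For the third row of Table \ref{tab}, $d_{\rm eff}=8$ and only one linear polarization is affected. At the same frequency and distance, its phase reaches unity for coefficients of order $(\om^5L)^{-1/4}\simeq5$ m.

\section{SUMMARY AND DISCUSSION}
\label{sec_disc}

Equations \rf{exact} and \rf{strain} extend the plane waves and strain of Ref.\ \cite{mewes} to all orders and to all six polarization components. The leading signal in any gauge-invariant theory is one of the four matrices $\Si_1,\ldots,\Si_4$, with the error bound \rf{error}. If all four vanish, there is no dispersion or birefringence at any order. The number four cannot be lowered.

At $d=5$, first-order propagation misses a 44-dimensional space of operators. Table \ref{tab} shows that the set missed at all orders is much smaller. It consists of the Chern-Simons family and one 11-dimensional cone. Operators on that cone still induce nontensorial polarizations through $U$, but this effect does not grow with distance.

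The analysis concerns propagation and detection. We have not computed corrections to the emitted waveform $\chi_0$ or treated gauge-breaking operators, and the cosmological formulas rest on the usual local prescription. The bound on the order holds for every $d$, while the classification in terms of coefficients has been carried out for $d=5$ only. Genuine $d=6$ terms could also cancel the second-order signal. A direct fit of Eqs.\ \rf{strain} and \rf{match} to the event catalog would use dispersion and birefringence together, and would replace the estimate \rf{bound} by a confidence region.

\section*{APPENDIX: FOURTH ORDER AT DIMENSION FIVE}

Here we derive Eq.\ \rf{silent}. Assume $a=0$ and $t=f\zeta$, with $\zeta=\iota\bar\iota$ and $f\not\equiv0$. These conditions are Lorentz covariant, so $\Si_1=\Si_2=\Si_3=0$ in every frame.

Replace $\delta M$ by $\lambda\,\delta M$, so that $S_0=\sum_N\lambda^N\Si_N$. By Sec.\ \ref{sec_order}, $\Si_4$ vanishes at a given null momentum exactly when Eq.\ \rf{eom} has two independent solutions there, modulo gauge, for all small $\lambda$. This property is frame independent, so we may choose a separate frame for each direction.

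Every null direction other than $\zeta$ is represented by $\ell=o\bar o$ with $\langle o\iota\rangle=1$. We use the frame with time axis $\half\ell+\zeta$, in which $n=\zeta$. The vector $Jn$ is imaginary and orthogonal to $n$, so
\beq
(Jn)^\dagger\eta Jn=2\,|\hat e_+\cdot Jn|^2\ .
\eeq
Equation \rf{rule} gives
\beq
\hat e_+\cdot Jn=\Omega\big(E(\hat e_+),E(n)\big)=\half\om\,[\hat e_+|nn]\ .
\eeq

To evaluate the bracket, insert $t=f\zeta$ in Eq.\ \rf{inverse}. For $\hat e_+=o\bar\iota$ both terms vanish, so $\psi(\hat e_+;\xi\xi\xi\xi)=0$. For $\hat e_-=\iota\bar o$ we find
\beq
\psi(\hat e_-;\xi\xi\xi\xi)=-8\,f(\xi\xi\xi\iota)\,\langle\xi\iota\rangle\ .
\eeq
Setting $\xi=o+s\iota$ and comparing the coefficients of $s^2$ gives $\psi(\hat e_-;oo\iota\iota)=-4f(o\iota\iota\iota)$. Adding the $c$ part to Eq.\ \rf{NP}, we obtain
\begin{gather}
[\hat e_+|nn]^*=[\hat e_-|nn]=-\Gamma(o)\ ,\notag\\
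\Gamma(o)\equiv4f(o\iota\iota\iota)+c\cdot(\iota\bar o)\ .
\end{gather}
With $g=\om(f,-f^*)$, Eq.\ \rf{34} shows that the eigenvalues of $\Si_4$ in this frame are $0$ and $\om^4|f(o)|^2|\Gamma(o)|^2$.

The spinors normalized against $\iota$ are $o+s\iota$ with $s$ complex, and
\beq
\Gamma(o+s\iota)=\Gamma(o)+4s\,f(\iota)+s^*\,c\cdot\zeta\ .
\eeq
The quartic $f$ has at most four zeros among them. Thus $\Si_4$ vanishes in all these directions if and only if this expression vanishes for every $s$, which is Eq.\ \rf{silent}. The remaining direction $\zeta$ follows by continuity of $\Si_4$ in a fixed frame.

\end{document}
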